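# Janossy densities of Pfaffian point processes conditioned on infinitely many particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soshnikov proved that the Janossy kernel of a finite Pfaffian ensemble on a set $I$ is the correlation kernel of the ensemble restricted to the complement of $I$, continued to $I$. We extend this theorem to infinite Pfaffian processes conditioned on their configuration in an arbitrary Borel set, and we remove its invertibility assumptions. The result covers the sine, Airy and Bessel processes with $\beta=1$ and $\beta=4$. In particular, these processes remain Pfaffian after conditioning on any Borel set, or on an independently thinned copy. The previous general theorem, due to Bufetov, Cunden and Qiu, requires the conditioning set to be bounded.

## 1. Introduction

### 1.1 Setting

Let $E$ be a standard Borel space with a $\sigma$-finite measure $\lambda$ and Borel sets $E_n\uparrow E$. A Borel set is *bounded* if it lies in some $E_n$. For finite ensembles we take $E_n=E$. In Theorem 2, bounded means relatively compact. The space $\mathrm{Conf}(E)$ consists of the configurations $X$ with finitely many points in each bounded set. We write $X_W=X\cap W$.

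A *kernel* is a Borel map $K:E^2\to\mathbb C^{2\times2}$ with $K(y,x)=-K(x,y)^T$. It is *admissible* if there are positive functions $m_1,m_2$ such that, on each bounded set, $m_1m_2$ is integrable and
$$|K_{ab}(x,y)|\le C\,m_a(x)m_b(y).$$
If $\lambda$ is Radon, every locally bounded kernel is admissible.

A point process $X$ is *Pfaffian with kernel $K$* if its correlation functions with respect to $\lambda$ are $\rho_k=\operatorname{Pf}[K(x_i,x_j)]_{i,j\le k}$. Only the values of $K$ almost everywhere on $E^2$ and almost everywhere on the diagonal matter here. Identities between conditional kernels are meant in this sense.

The *Janossy density* $j_k(x_1,\dots,x_k)$ on $I$ is the density of the event $X_I=\{x_1,\dots,x_k\}$. Put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

### 1.2 Previous results

Soshnikov [S], extending [BS], considered the finite ensembles with density proportional to $\det[\varphi_j(x_k)]\operatorname{Pf}[\epsilon(x_j,x_k)]$. Their kernel $K$ is built from the inverse of the matrix $M_{jk}=\iint\varphi_j\,\epsilon\,\varphi_k$. Their Janossy densities on $I$ are a constant times Pfaffians of $L_I=K_I(1+JK_I)^{-1}$.

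His theorem states that $L_I$ is given by the formula for $K$ with all integrals restricted to $E\setminus I$. It assumes that the restricted matrices $M^I$ and $M^{E\setminus I}$ are both invertible. Thus one kernel gives both the Janossy densities inside $I$ and the correlations outside $I$ of the process conditioned on $X_I=\emptyset$.

The strongest later results that I know of are the following.

* Bufetov, Cunden and Qiu [BCQ] treat Pfaffian processes with locally trace class kernels. For **bounded** $W$, the law given $X_W$ is Pfaffian, and its kernel is the resolvent of a Palm kernel. Koshida [Ko] treats conditioning on finitely many sites for discrete free-fermion processes.
* Bufetov, Qiu and Shamov [BQS] allow arbitrary $W$ for **determinantal processes with self-adjoint kernels**. They note that self-adjointness is used throughout and ask about more general determinantal kernels.
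* Claeys and Glesner [CG] compute the kernel of a determinantal process conditioned on an almost surely finite thinned copy.
* For $\mathrm{Sine}_\beta$, the DLR equations of [DHLM] describe the law given $X_W$ when **the complement of $W$ is bounded**.

None of these covers the $\beta=1,4$ processes when $W$ and its complement are both unbounded. The bound $0\le K\le1$, which makes the conditional kernels converge in [BQS], is not available for the standard $\beta=1,4$ kernels.

### 1.3 New results

Attach two *letters* $x^1,x^2$ to each point $x$, and write $K(x^a,y^b)=K_{ab}(x,y)$. All words below have even length. For a word $\alpha=u_1\cdots u_r$ put $\operatorname{Pf}_K(\alpha)=\operatorname{Pf}[K(u_i,u_j)]$, with $\operatorname{Pf}_K(\emptyset)=1$. A finite configuration $\xi=\{x_1,\dots,x_k\}$ gives the word $[\xi]=x_1^1x_1^2\cdots x_k^1x_k^2$. Write
$$\int_B f(\xi)\,d\xi=\sum_{k\ge0}\frac1{k!}\int_{B^k}f\,d\lambda^{\otimes k}.$$
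For bounded $B$ define
$$F_B(\alpha)=\int_B(-1)^{|\eta|}\operatorname{Pf}_K(\alpha[\eta])\,d\eta,\qquad
K^B(u,v;X)=\frac{F_B([X_B]uv)}{F_B([X_B])}.$$
The denominator is the Janossy density of $X_B$, so it is almost surely positive. We use two conditions.

**(R1)** For all letters $u,v$, we have $\sup_B\int_B|F_B([\xi]uv)|\,d\xi<\infty$.

**(R2)** The reduced Campbell measure $\mathcal C(Z)=\mathbb E\,\#\{x\in X:(x,X\setminus x)\in Z\}$ is absolutely continuous with respect to $\lambda\otimes Q$, for some $\sigma$-finite measure $Q$ on $\mathrm{Conf}(E)$.

**Theorem 1.** *Let $X$ be Pfaffian with an admissible kernel satisfying* (R1). *Let $W\subset E$ be any Borel set, and put $W_n=W\cap E_n$.*

**(a)** *For all letters $u,v$, the limit $K^W(u,v;X)=\lim_nK^{W_n}(u,v;X)$ exists almost surely. There is a finite complex measure $\nu_{uv}$ on $\mathrm{Conf}(E)$, independent of $W$, such that this limit is the density of the absolutely continuous part of $\nu_{uv}|_{\sigma(X_W)}$ with respect to $\mathbb P|_{\sigma(X_W)}$.*

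**(b)** *If* (R2) *holds, the law of $X\setminus W$ given $X_W$ is almost surely Pfaffian with kernel $K^W$. Conversely, this conclusion for all $W$ implies* (R2).

**(c)** *Assume* (R2). *Let $I$ be bounded and disjoint from $W$, and put $p=\mathbb P(X_I=\emptyset\mid X_W)$. Almost surely on $\{p>0\}$, the Janossy densities on $I$ given $X_W$ are*
$$j_k(x_1,\dots,x_k)=p\,\operatorname{Pf}[L(x_i,x_j)],\qquad L=K^{W\cup I}(\cdot,\cdot\,;X_W).$$

By (b), the same $L$, evaluated outside $W\cup I$, is the correlation kernel of the process conditioned on $X_W$ and on $X_I=\emptyset$. So (c) extends Soshnikov's principle. For finite ensembles (R1) and (R2) are automatic, and Section 3 recovers his formula from the case $W=\emptyset$.

The main work is to verify (R1) and (R2) for infinite systems. On an interval with Lebesgue measure, the *orthogonal ensemble* with weight $w$ has $2N$ particles and density proportional to $\prod|x_i-x_j|\prod w(x_i)$. The *symplectic ensemble*, with $w\in C^1$, has $N$ particles and density proportional to $\prod(x_i-x_j)^4\prod w(x_i)^2$. Their standard kernels are recalled in Section 3.

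A kernel $K$ on an open interval $E$ is a *limit* of such ensembles if their kernels $K^{(N)}$, for some weights $w_N$, converge to $K$ pointwise and boundedly on compact subsets of $E^2$.

**Theorem 2.** *Let $X$ be Pfaffian with kernel $K$. Conditions* (R1) *and* (R2) *hold in each of the following cases.*

* **(O)** *$K$ is a limit of orthogonal ensembles, and $K_{11},K_{12}$ are $C^\infty$. For each compact interval $\Lambda\subset E$ there is $\kappa$ such that $w_Ne^{-\kappa x^2}$ is positive, continuous and log-concave on $\Lambda$ for all large $N$.*
* **(S)** *$K$ is $C^\infty$ and is a limit of symplectic ensembles.*
* **(H)** *$E$ is locally compact and second countable, $\lambda$ is Radon with full support, and $-JK$ is the continuous kernel of a self-adjoint operator on $L^2(E;\mathbb C^2)$ with $0\le -JK\le1$.*

*In these cases $K^W$ is almost surely admissible on $E\setminus W$. In the setting of* (c), *the following also hold almost surely.*

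**(d)** *On $\{p>0\}$, the restriction of $L$ to $I$ equals $K^W_I(1+JK^W_I)^{-1}$.*

**(e)** *Whether or not $p>0$, there are an even integer $r\ge0$, a constant $c\ne0$, a kernel $L'$ and $2\times r$ matrices $\Psi(x)$ such that, for all $k$,*
$$j_k(x_1,\dots,x_k)=c\,\operatorname{Pf}\begin{pmatrix}0_{r\times r}&-[\Psi(x_j)^T]_j\\ [\Psi(x_i)]_i&[L'(x_i,x_j)]_{i,j}\end{pmatrix}.$$
*These data are given explicitly by Lemma 4(ii), and $r=0$ exactly when $p>0$.*

Theorems 1.1, 1.4 and 1.6 of [DGKV] apply to the log-concave Laguerre weights $x^ae^{-x}$, $a>0$. They state that the rescaled $\beta=1,4$ kernels converge locally uniformly to the Bessel kernels on $(0,\infty)$ and to the Airy and sine kernels on $\mathbb R$. Their kernels are ours, up to the arrangement and signs of the four entries. The limits are smooth except for the sign function in $K_{22}$ when $\beta=1$. Hence **all six processes satisfy (O) or (S)**.

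**Corollary 3.**

1. *In case* (O), *if $I$ is an interval, the kernel in* (c) *is*
$$L(x,y)=\frac1p\begin{pmatrix}2\operatorname{sgn}(y-x)\,j_2(x,y)&j_1(x)\\-j_1(y)&-\frac p2\operatorname{sgn}(y-x)\end{pmatrix},\qquad x,y\in I.$$
*Thus $p,j_1,j_2$ determine all the conditional Janossy densities when $p>0$.*
2. *Assume* (R1) *and* (R2). *Observe each particle $x$ independently with probability $\pi(x)$, where $\pi$ is any Borel function with values in $[0,1]$. Given the observed particles, the others almost surely form a Pfaffian process.*

The treatment of arbitrary $W$ in Theorems 1 and 2 is the new contribution. Section 6 shows that (R2) can fail even for a bounded kernel. I do not know whether conditional laws remain Pfaffian when (R1) is dropped.

Viewing conditional kernels as martingales is an idea from [Ly, BQS]. To replace self-adjointness, we show that $F_B([\xi]x^1y^1)/(y-x)$ is positive semidefinite. For $\beta=1$ we also use parity ("spin") variables, familiar from annihilating random walks [GPTZ].

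## 2. Fredholm minors

Let $K$ be admissible. For a bounded Borel function $\theta$ with bounded support, put
$$T_\theta(\alpha)=\int\operatorname{Pf}_K(\alpha[\eta])\prod_{y\in\eta}\theta(y)\,d\eta .$$
Thus $F_B=T_{-1_B}$. With $m(x^a)=m_a(x)$, Hadamard's inequality gives, on each bounded set,
$$|\operatorname{Pf}_K(u_1\cdots u_{2k})|\le C^k(2k)^{k/2}\prod_i m(u_i).\tag{1}$$
So the series converges absolutely, and $T_{z\theta}(\alpha)$ is entire in $z$. The binomial theorem gives
$$T_{\theta+\theta'}(\alpha)=\int T_\theta(\alpha[\eta])\prod_{y\in\eta}\theta'(y)\,d\eta .\tag{2}$$
In particular, for disjoint bounded sets $A,B$,
$$F_B(\alpha)=\int_AF_{B\cup A}(\alpha[\eta])\,d\eta.\tag{3}$$

If $K$ is the kernel of $X$, inclusion–exclusion shows that $F_B([\xi])$, $\xi\subset B$, is the Janossy density on $B$. By (3), the function $F_B([\xi][x_1]\cdots[x_k])$ is then the density, with respect to $\lambda^{\otimes k}\otimes d\xi$, of the measure
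$$Z\mapsto\mathbb E\,\#\{\text{tuples }\mathbf x\text{ of }k\text{ distinct points of }X:\ (\mathbf x,(X\setminus\mathbf x)_B)\in Z\}.\tag{4}$$

**Lemma 4.** *Let $T=T_\theta$. Suppose $T(\alpha)\ne0$, and put $L(u,v)=T(\alpha uv)/T(\alpha)$.*

**(i)** *For every word $\gamma$, we have $T(\alpha\gamma)=T(\alpha)\operatorname{Pf}_L(\gamma)$.*

**(ii)** *Suppose $\alpha=u_1\cdots u_r$ has minimal length among words with $T(\alpha)\neq0$. Let $\Psi_i(u)=T(\alpha\text{ with }u_i\text{ replaced by }u)/T(\alpha)$. Then*
$$T(\gamma)=(-1)^{r/2}\,T(\alpha)\operatorname{Pf}\begin{pmatrix}0&-\Psi^T\\ \Psi&L\end{pmatrix},$$
*where $\Psi$ and $L$ are evaluated on the letters of $\gamma$.*

**(iii)** *If $\alpha=\emptyset$, then $L=K+KJ\theta L=K+LJ\theta K$. Hence $1-KJ\theta$ has inverse $1+LJ\theta$, and $L=(1-KJ\theta)^{-1}K$.*

Products of kernels denote composition with respect to $\lambda$. Part (i) is the Fredholm form of Tanner's identity (see [Kn]). Part (ii) parallels Fredholm's theory of higher minors and has the shape of the conditional $L$-ensembles of [BR].

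*Proof.* We first show that, on any finite set of letters, $T$ is a limit of functions of the form $c\operatorname{Pf}_G$ with $G$ antisymmetric.

Divide $K_{ab}$ by $m_a\otimes m_b$ and multiply $\lambda$ by $m_1m_2$. This divides $T(\gamma)$ by $\prod_{u\in\gamma}m(u)$. So we may assume that $K$ is bounded on the points concerned and that $B=\{\theta\ne0\}$ has finite measure. The case $\lambda(B)=0$ is trivial.

Sample $y_1,y_2,\dots$ independently from $\lambda|_B/\lambda(B)$. Put $c_i=\lambda(B)\theta(y_i)/n$ and
$$T_n(\gamma)=\sum_{S\subset\{1,\dots,n\}}\operatorname{Pf}_K(\gamma[y_S])\prod_{i\in S}c_i .$$
By (1) and the strong law of large numbers for bounded U-statistics, $T_n(\gamma)\to T(\gamma)$ almost surely.

After an arbitrarily small change of the $c_i$, we may assume that all $c_i$ and $T_n(\emptyset)$ are nonzero. Then $T_n(\gamma)$ is $\prod c_i$ times the Pfaffian of $\gamma[y_1]\cdots[y_n]$, with $1/c_i$ added to the entry pairing $y_i^1$ with $y_i^2$. Taking the Schur complement of the block of the $y_i$ gives $T_n=T_n(\emptyset)\operatorname{Pf}_G$, as claimed.

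Now consider $\operatorname{Pf}_G$. Write the matrix of $\alpha\gamma$ as $\begin{pmatrix}A&-U^T\\U&D\end{pmatrix}$, with $A$ invertible. The ratios in the lemma are $L=D+UA^{-1}U^T$ and $\Psi=UA^{-1}$. The Schur complement formula gives (i), and also
$$\operatorname{Pf}\begin{pmatrix}A^{-1}&-\Psi^T\\\Psi&L\end{pmatrix}=\operatorname{Pf}(A^{-1})\operatorname{Pf}D=(-1)^{r/2}\frac{\operatorname{Pf}D}{\operatorname{Pf}A}.$$
For $i\neq j$, the entry $(A^{-1})_{ij}$ equals $\pm\operatorname{Pf}_G(\alpha\setminus\{u_i,u_j\})/\operatorname{Pf}_G(\alpha)$. Both identities involve only ratios, so they pass to $T$. In (ii) the corner block vanishes in the limit, by minimality.

For (iii), expand $\operatorname{Pf}_K(uv[\eta])$ along the row $u$ and integrate:
$$T(uv)=K(u,v)T(\emptyset)+\int\big(K(u,y^1)T(y^2v)-K(u,y^2)T(y^1v)\big)\theta(y)\,d\lambda(y).$$
This is the first equation, and the second is its transpose. ∎

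For bounded $W$, formulas (2) and (4) together with Lemma 4 already give the conditional formulas in (b)–(e), for every admissible kernel.

## 3. Finite ensembles

Let $\varphi,\psi$ be row vectors of $2N$ functions and let $\epsilon$ be antisymmetric. Assume $|\varphi_j|\le m_1$, $|\psi_j|\le m_2$ and $|\epsilon|\le m_2\otimes m_2$, with $m_1m_2\in L^1(\lambda)$. We consider two types of ensemble.

* **Type I** ($\psi=0$) has $2N$ particles and density proportional to $\det[\varphi_j(x_k)]\operatorname{Pf}[\epsilon(x_j,x_k)]$.
* **Type II** ($\epsilon=0$) has $N$ particles and density proportional to the determinant with rows $\varphi(x_1),\psi(x_1),\dots,\varphi(x_N),\psi(x_N)$. This includes the examples that [S] writes with a delta function $\epsilon$ on a doubled space.

Take $\varphi_j=x^{j-1}w$. The orthogonal ensemble is type I with $\epsilon(x,y)=\frac12\operatorname{sgn}(y-x)$. The symplectic ensemble is type II with $\psi=\varphi'$.

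For a bounded function $g$ put
$$\Phi_g=\begin{pmatrix}\varphi\\ \psi+\epsilon(g\varphi)\end{pmatrix},\qquad
\mathcal E=\begin{pmatrix}0&0\\0&-\epsilon\end{pmatrix},$$
$$M_g=\iint g(x)g(y)\,\varphi(x)^T\epsilon(x,y)\varphi(y)+\int g\,(\varphi^T\psi-\psi^T\varphi).$$
When $M_g$ is invertible, put $K_g=\mathcal E+\Phi_gM_g^{-T}\Phi_g^T$. By [R, TW], the correlation kernel is $K=K_1$, and
$$T_{g-1}(\emptyset)=\mathbb E\prod_{x\in X}g(x)=\operatorname{Pf}M_g/\operatorname{Pf}M_1.$$

**Proposition 5.** *For every bounded $g$ and every word $\alpha$,*
$$T_{g-1}(\alpha)=\frac1{\operatorname{Pf}M_1^T}\operatorname{Pf}\begin{pmatrix}M_g^T&-\Phi_g(\alpha)^T\\ \Phi_g(\alpha)&\mathcal E(\alpha)\end{pmatrix}.\tag{5}$$

*Proof.* Let $\theta=g-1$, and first assume that $M_g$ is invertible. Direct multiplication gives
$$\mathcal EJ\theta\mathcal E=0,\qquad \mathcal EJ\theta\Phi_g=\Phi_g-\Phi_1,$$
$$\Phi_1^TJ\theta\mathcal E=(\Phi_g-\Phi_1)^T,\qquad \Phi_1^TJ\theta\Phi_g=M_g-M_1 .$$
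With $V_g=M_g^{-T}$ we have $V_1(M_g-M_1)V_g=V_g-V_1$. Therefore
$$KJ\theta K_g=(\Phi_g-\Phi_1)V_g\Phi_g^T+\Phi_1V_1(\Phi_g-\Phi_1)^T+\Phi_1(V_g-V_1)\Phi_g^T=K_g-K.$$
By Lemma 4(iii), $K_g(u,v)=T_\theta(uv)/T_\theta(\emptyset)$. Lemma 4(i) and the Schur complement formula now give (5).

In general, replace $g$ by $1+z\theta$. Both sides of (5) are entire in $z$, and they agree near $z=0$. ∎

For $g=1_{E\setminus I}$ with $M_g$ invertible, we obtain $K^I(\cdot,\cdot\,;\emptyset)=K_g$, and on $I$ this kernel equals $K_I(1+JK_I)^{-1}$. This is Soshnikov's theorem, without the assumption on $M^I$. Formula (5) gives the Janossy densities also when $M^{E\setminus I}$ is singular.

## 4. Proof of Theorem 1

We use the following theorem of Andersen and Jessen.

**(AJ)** *Let $\mathcal G_n\uparrow\mathcal G$ be $\sigma$-algebras. Let $\mu$ be a positive measure that is $\sigma$-finite on $\mathcal G_1$, and let $\nu$ be a finite complex measure. The density of the $\mu$-absolutely continuous part of $\nu|_{\mathcal G_n}$ converges $\mu$-almost everywhere to that of $\nu|_{\mathcal G}$.*

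To see this, reduce to finite $\mu$ and apply bounded martingale convergence to the densities of $\mu$ and $\nu$ with respect to $\mu+|\nu|$.

**(a)** By (3), the measures $\nu_B=F_B([\xi]uv)\,d\xi$ on $\mathrm{Conf}(B)$ are consistent. The marginals of $|\nu_{E_n}|$ on $\mathrm{Conf}(B)$ increase with $n$. By (R1), they converge to a consistent family of finite positive measures dominating $|\nu_B|$. Kolmogorov's theorem therefore gives a finite complex measure $\nu_{uv}$ with marginals $\nu_B$.

The law of $X_B$ is $F_B([\xi])\,d\xi$. So $K^B(u,v)$ is the density of the absolutely continuous part of $\nu_{uv}$ on $\sigma(X_B)$, and (AJ) proves (a). By Fubini's theorem, almost surely the convergence holds almost everywhere on $E^2$ and almost everywhere on the diagonal.

**(b)** Let $\Lambda$ be bounded and disjoint from $W$, and let $\mathbb P_W$ be the law of $X_W$. On $\Lambda^k\times\mathrm{Conf}(W)$ define the finite measure
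$$\mathcal M_k(Z)=\mathbb E\,\#\{\text{tuples }\mathbf x\text{ of }k\text{ distinct points of }X_\Lambda:(\mathbf x,X_W)\in Z\}.$$
We claim that $\mathcal M_k\ll\lambda^{\otimes k}\otimes\mathbb P_W$. This is trivial for $k=0$. For the induction step, let $Z$ be null and put
$$Z'=\{(x_2,\dots,x_k,\omega):\lambda\{x_1:(x_1,\dots,x_k,\omega)\in Z\}>0\}.$$
Then $Z'$ is null, so by induction almost surely no tuple realizes it. Hence $\mathcal M_k(\Lambda\times Z')=0$. The remaining part $Z''=Z\setminus(\Lambda\times Z')$ has measure
$$\mathcal M_k(Z'')=\int\sum_{x_2,\dots,x_k\in\xi_\Lambda\text{ distinct}}1_{Z''}(x_1,\dots,x_k,\xi_W)\ \mathcal C(dx_1,d\xi).$$
For each $\xi$, the integrand vanishes for $\lambda$-almost every $x_1$. By (R2) the integral is zero, which proves the claim.

Restrict $\mathcal M_k$ to the $\sigma$-algebra generated by $\mathbf x$ and $X_{W_n}$. By (4) and Lemma 4(i), its density there is
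$$\frac{F_{W_n}([X_{W_n}][\mathbf x])}{F_{W_n}([X_{W_n}])}=\operatorname{Pf}[K^{W_n}(x_i,x_j)].$$
By (AJ), part (a) and the claim, $\mathcal M_k$ has density $\operatorname{Pf}[K^W(x_i,x_j)]$. These are therefore the conditional correlation functions.

Conversely, suppose that the conditional law has correlation functions for $W=E\setminus E_n$. Janossy measures are dominated by factorial moment measures, so $\mathbb P\ll d\xi\otimes\mathbb P_W$ on $\mathrm{Conf}(E_n)\times\mathrm{Conf}(W)$. Hence $\mathcal C\ll\lambda\otimes Q_n$ on $E_n\times\mathrm{Conf}(E)$, where $Q_n$ is a probability measure equivalent to $d\xi\otimes\mathbb P_W$. Take $Q=\sum2^{-n}Q_n$.

**(c)** Take $\Lambda=I$, and restrict the expectation defining $\mathcal M_k$ to the event $|X_I|=k$. The resulting measure is still absolutely continuous, and its density is $j_k$. By (AJ),
$$j_k(\mathbf x)=\lim_n\frac{F_{W_n\cup I}([X_{W_n}][\mathbf x])}{F_{W_n}([X_{W_n}])}.\tag{6}$$
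For $k=0$, call this ratio $p_n$, so that $p_n\to p$. When $p_n>0$, Lemma 4(i) rewrites the general ratio as
$$p_n\operatorname{Pf}[K^{W_n\cup I}(x_i,x_j;X_W)].$$
Apply (a) to $W\cup I$ on the event $X_I=\emptyset$. On that event $X_W$ has distribution $p\cdot\mathbb P_W$. So these kernels converge to $L$ for almost every $X_W$ with $p>0$. ∎

## 5. Proof of Theorem 2

A superscript $(N)$ refers to the approximating ensembles. In cases (O) and (S), estimate (1) and dominated convergence give $F_B^{(N)}([\xi]\alpha)\to F_B([\xi]\alpha)$, both for every $\xi$ and in $L^1(d\xi)$.

The same estimate, applied to differentiated rows, shows that $F_B([\xi]x^1y^1)$ is smooth in $(x,y)$ and that (3) may be differentiated in $x$ and $y$. This function is antisymmetric, so
$$R_B(x,y;\xi)=\frac{F_B([\xi]x^1y^1)}{y-x}$$
extends to a smooth real symmetric kernel.

In case (S), the identity $K(u,y^2)=\partial_yK(u,y^1)$ holds for each $N$, and it passes to the limit in integrated form. Hence
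$$F_B([\xi]x^ay^b)=\partial_x^{a-1}\partial_y^{b-1}\big((y-x)R_B(x,y;\xi)\big)\qquad\text{in case (S).}\tag{7}$$

### Step 1. Formulas for finite $N$

Let $F^*$ be $F^{(N)}_B$ with $B$ the whole particle space. It is given by (5) with $g=0$.

In type II, $F^*(\alpha)=\det\Phi_0(\alpha)/\operatorname{Pf}M_1$ if $\alpha$ has $2N$ letters, and $F^*(\alpha)=0$ otherwise. In type I, $F^*(\alpha)$ vanishes unless $\alpha$ has exactly $2N$ letters with superscript $1$, and
$$F^*(s_1^1\cdots s_{2N}^1\,t_1^2\cdots t_{2l}^2)=\frac{\det[\varphi_j(s_i)]\operatorname{Pf}[-\epsilon(t_i,t_j)]}{\operatorname{Pf}M_1}.$$

We use the ordinary and confluent Vandermonde determinants, and the classical identity $\operatorname{Pf}[\operatorname{sgn}(t_j-t_i)]=\prod_{i<j}\operatorname{sgn}(t_j-t_i)$. For every finite configuration $t$ they give
$$F^*([t]x^1y^1)=(y-x)q_t(x)q_t(y),\qquad q_t(x)=c(t)\,w_N(x)\prod_i(x-t_i)^{e}.\tag{8}$$
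Here $c(t)\ge0$, with $e=1$ in the orthogonal case and $e=2$ in the symplectic case. In the symplectic case, also $F^*([t][x])=q_t(x)^2$.

In the orthogonal case put $\sigma_{xy}(\xi)=\prod_{t\in\xi}\operatorname{sgn}(x-t)\operatorname{sgn}(y-t)$. The same formulas give the following identities for $F=F^*$:
$$\begin{aligned}
F([\xi]x^1y^1)&=2\operatorname{sgn}(y-x)\,\sigma_{xy}(\xi)\,F([\xi][x][y]),\\
F([\xi]x^1y^2)&=\sigma_{xy}(\xi)\,F([\xi][x]),\\
F([\xi]x^2y^2)&=-\tfrac12\operatorname{sgn}(y-x)\,\sigma_{xy}(\xi)\,F([\xi]).
\end{aligned}\tag{9}$$
By (3), these hold for $F^{(N)}_B$ whenever $B$ contains the closed interval between $x$ and $y$. They therefore hold for $F_B$ as well. Likewise $F_B([\zeta])\ge0$ for every finite configuration $\zeta$. Applying (3) once more gives, for every bounded $B$,
$$\begin{aligned}|F_B([\xi]x^1y^1)|&\le2F_B([\xi][x][y]),\\ |F_B([\xi]x^1y^2)|&\le F_B([\xi][x]),\\ |F_B([\xi]x^2y^2)|&\le\tfrac12F_B([\xi]).\end{aligned}\tag{10}$$
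The right sides integrate to $2\rho_2(x,y)$, $\rho_1(x)$ and $\frac12$. This proves (R1) in case (O).

### Step 2. Positivity

**Claim.** *In cases* (O) *and* (S), *the kernel $R_B(\cdot,\cdot\,;\xi)$ is positive semidefinite for almost every $\xi$.*

By (3) and (8), for $x\ne y$,
$$R_B^{(N)}(x,y;\xi)=\int_{B^c}q_{\xi\cup\eta}(x)\,q_{\xi\cup\eta}(y)\,d\eta .$$
In case (S), the diagonal of this Gram kernel is $F_B^{(N)}([\xi][x])$. By (7), it converges to $R_B(x,x;\xi)$, and the claim follows.

In case (O), convergence of the kernels does not control the diagonal. We first discard the functions $q_t$ that are too concentrated. Fix a compact interval $\Lambda\subset E$, a number $\delta>0$ and an integer $d\geq1$. On $\Lambda^2$ put
$$f_t(x,y)=|(x-y)q_t(x)q_t(y)|=2F^*([t][x][y]).$$

*There is $C_*=C_*(\Lambda,\delta,d)$ such that, for large $N$, every $t$ with $|t_\Lambda|\le d$ satisfies*
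$$\sup_\Lambda q_t^2\le C_*\iint f_t\qquad\text{or}\qquad\iint_{|x-y|\ge\delta}f_t\le\frac1d\iint f_t.\tag{11}$$

To prove this, assume $q_t\not\equiv0$ and write $q_t=Ph\,e^{\kappa x^2}$ on $\Lambda$. Here $P$ is a polynomial of degree at most $d$, and $h$ is positive, continuous and log-concave. This is possible because $|x-t_i|$ is log-concave on $\Lambda$ when $t_i\notin\Lambda$. Since (11) is homogeneous, we may normalize so that $\max_\Lambda|P|=1$ and $\max_\Lambda h=h(x_0)=1$.

Let $\ell$ be the length of the interval $\Lambda_0=\{\log h\ge-1\}$. Rescaling and the equivalence of norms on polynomials of degree at most $d$ give $\max_{\Lambda_0}|P|\ge c\ell^d$, and then
$$\iint f_t\ge\iint_{\Lambda_0^2}f_t\ge c'\ell^{2d+3}.$$
Log-concavity gives $h(x)\le \exp(-|x-x_0|/\ell)$ when $|x-x_0|>\ell$. If $|x-y|\ge\delta>2\ell$, one of $x,y$ is at distance at least $\delta/2$ from $x_0$, so $f_t(x,y)\le C\exp(-\delta/2\ell)$. Thus the second alternative in (11) holds when $\ell$ is below some $\ell_0(\Lambda,\delta,d)>0$. The first holds when $\ell\ge\ell_0$. This proves (11).

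Call $t$ *good* if it satisfies the first inequality in (11), and *bad* otherwise. Below, $C$ does not depend on $N,\delta,d$. We have
$$\int f_t(x,y)\,dt=2\rho_2^{(N)}(x,y)\le C,\qquad \int|t_\Lambda|\Big(\iint f_t\Big)dt=2\int_{\Lambda^3}\rho_3^{(N)}\le C.$$
Use Markov's inequality for $|t_\Lambda|>d$ and (11) for $|t_\Lambda|\le d$. This yields
$$\int_{t\text{ bad}}\Big(\iint_{|x-y|\ge\delta}f_t\Big)dt\le C/d.\tag{12}$$
For the limit process,
$$\rho_2(x,y)=K_{12}(x,x)K_{12}(y,y)-K_{12}(x,y)K_{12}(y,x)-K_{11}(x,y)K_{22}(x,y)\le C|x-y|,$$
because $K_{11},K_{12}$ are smooth, $K_{11}(x,x)=0$, and $K_{22}$ is bounded.

Let $\chi$ be a continuous real function on $\Lambda$ with $|\chi|\le1$, and let $\mathcal A\subset\mathrm{Conf}(B)$ be Borel. Then
$$0\le\int_{t\text{ good},\ t_B\in\mathcal A}\ \iint\chi(x)\chi(y)q_t(x)q_t(y)\,dx\,dy\,dt.$$
Take $0<\delta'<\delta$ and split $\Lambda^2$ into three regions.

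* The region $|x-y|<\delta'$ contributes at most $CC_*\delta'$, by goodness.
* The region $\delta'\le|x-y|<\delta$ contributes at most the integral of $2\rho_2^{(N)}/|x-y|$ over it. As $N\to\infty$, this tends to a limit that is at most $C\delta$.
* On the region $|x-y|\ge\delta$, restoring the bad $t$ changes the integral by at most $C/(d\delta)$, by (12).

Letting $N\to\infty$ gives
$$\int_{\mathcal A}\iint_{|x-y|\ge\delta}\chi(x)\chi(y)R_B(x,y;\xi)\,dx\,dy\,d\xi\ \ge\ -CC_*\delta'-C\delta-\frac C{d\delta}.$$
Now let $\delta'\to0$, then $d\to\infty$, then $\delta\to0$. Since $\mathcal A$ is arbitrary, $\iint\chi(x)\chi(y) R_B(x,y;\xi)\,dx\,dy\ge0$ for almost every $\xi$. Taking countably many $\Lambda$ and $\chi$, and using the continuity of $R_B$, proves the claim.

### Step 3. Domination by one measure

For a compact interval $\Lambda$ put
$$H_B(\xi)=\sum_{a=0}^2\int_\Lambda(\partial_x^a\partial_y^aR_B)(x,x;\xi)\,dx.$$
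A smooth positive semidefinite kernel has the form $\langle v(x),v(y)\rangle$ for a smooth map $v$ into a Hilbert space. Hence $H_B\ge0$. Sobolev's inequality gives
$$\sup_\Lambda\big(\|v\|^2+\|v'\|^2\big)\le C\int_\Lambda\big(\|v\|^2+\|v'\|^2+\|v''\|^2\big)=CH_B(\xi).$$
Thus, for almost every $\xi$,
$$\sup_{x,y\in\Lambda}|F_B([\xi]x^ay^b)|\le C_\Lambda H_B(\xi).\tag{13}$$
This holds for $a=b=1$ in case (O), and for all $a,b$ in case (S), by (7).

The function $H_B$ depends linearly on $F_B$. By (3), the positive measures $H_B\,d\xi$ are consistent, with total mass $H_\emptyset<\infty$. They are therefore the marginals of one finite measure $\mu_\Lambda$ on $\mathrm{Conf}(E)$.

In case (S), (13) gives (R1). With (4), it also gives $\mathcal C\le C_\Lambda\,\lambda\otimes\mu_\Lambda$ on $\Lambda\times\mathrm{Conf}(E)$. Exhausting $E$ by countably many $\Lambda$ proves (R2).

In case (O), formulas (4), (9) and (13), for $B\supset\Lambda$, bound the two-point reduced Campbell measure on $\Lambda^2\times\mathrm{Conf}(E)$ by $C_\Lambda\,\lambda^{\otimes2}\otimes\mu_\Lambda$. Its image under $(x,y,\xi)\mapsto(x,\xi\cup y)$ dominates $\mathcal C$ on $\Lambda\times\{\xi:\xi_\Lambda\ne\emptyset\}$. So on that set $\mathcal C\ll\lambda\otimes Q_\Lambda$ for a finite measure $Q_\Lambda$. Countably many such sets cover everything except $E\times\{\emptyset\}$, where $\mathcal C\ll\lambda\otimes\delta_\emptyset$. This proves (R2).

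### Step 4. Case (H)

Put $\mathcal K=-JK$ and $\theta=-s1_B$, with $0<s<1$. Then $T_\theta(\emptyset)=\mathbb E(1-s)^{|X_B|}>0$. By (2), $T_\theta([\xi])\ge0$ for almost every $\xi$. The kernel $L$ of Lemma 4(iii) satisfies
$$-JL=\mathcal K+s\,\mathcal K1_B(1-s1_B\mathcal K1_B)^{-1}1_B\mathcal K,$$
which is a positive semidefinite kernel.

By Lemma 4(i), $T_\theta([\xi]uv)=T_\theta(\emptyset)\operatorname{Pf}_L([\xi]uv)$. If the block of $-JL$ indexed by $\xi$ is invertible, then $-J\big(T_\theta([\xi]x^ay^b)\big)_{ab}$ is $T_\theta([\xi])$ times a Schur complement of $-JL$. If the block is singular, positivity makes its null vector a null vector of the enlarged matrix, so $T_\theta([\xi]uv)=0$. Letting $s\uparrow1$, we find that
$$G_B(x,y;\xi)=-J\big(F_B([\xi]x^ay^b)\big)_{ab}$$
is positive semidefinite for almost every $\xi$. Its diagonal is $F_B([\xi][x])$ times the identity. Hence
$$|F_B([\xi]x^ay^b)|^2\le F_B([\xi][x])\,F_B([\xi][y]),\tag{14}$$
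and (R1) follows from the Cauchy–Schwarz inequality.

Write the $(1,1)$ entry of $G_B$ as $\langle v_x,v_y\rangle$. By (3), $\int\langle v_x,v_y\rangle\,d\xi=\mathcal K_{11}(x,y)$. Therefore
$$\int\big|\|v_x\|^2-\|v_y\|^2\big|\,d\xi\le\Big(\int\|v_x-v_y\|^2d\xi\Big)^{1/2}\Big(\int(\|v_x\|+\|v_y\|)^2d\xi\Big)^{1/2}$$
tends to $0$ as $y\to x$, uniformly in $B$. So $x\mapsto\nu_{x^1x^2}$ is continuous in total variation. Since $E$ is separable, these measures are all absolutely continuous with respect to one finite measure. By (4), $\mathcal C=\lambda(dx)\,\nu_{x^1x^2}(d\xi)$, which proves (R2).

### Step 5. Admissibility, (d) and (e)

Put $\varrho_n(x)=K_{12}^{W_n}(x,x;X)$. In cases (O) and (S), the ratios $H_{W_n}(X_{W_n})/F_{W_n}([X_{W_n}])$ converge almost surely by (AJ), so they are bounded in $n$.

By (10), (13) and (14), almost surely on each bounded set $\Lambda$ and for all $n$,
$$|K^{W_n}_{ab}(x,y)|\le C(X,\Lambda)\,m_{a,n}(x)\,m_{b,n}(y).\tag{15}$$
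Here $(m_{1,n},m_{2,n})=(1+\varrho_n,1)$ in cases (O) and (S), and $m_{1,n}=m_{2,n}=\sqrt{1+\varrho_n}$ in case (H).

By Theorem 1, $\varrho_n$ converges almost everywhere on $E\setminus W$ to the conditional intensity $\varrho$, which is locally integrable. Thus $K^W$ is admissible after a change on null sets. Martingale convergence also gives
$$\int_I\varrho_n\,d\lambda=\mathbb E\big(|X_I|\,\big|\,X_{W_n}\big)\longrightarrow\mathbb E\big(|X_I|\,\big|\,X_W\big)=\int_I\varrho\,d\lambda.$$
By Scheffé's lemma, $\varrho_n\to\varrho$ in $L^1(I)$.

By (2) and Lemma 4(i),
$$\frac{F_{W_n\cup I}([X_{W_n}]\gamma)}{F_{W_n}([X_{W_n}])}=\int_I(-1)^{|\eta|}\operatorname{Pf}_{K^{W_n}}(\gamma[\eta])\,d\eta.$$
Take $\gamma=\emptyset$ or $\gamma=x^ay^b$, for almost every pair $(x,y)$ or almost every $x=y$. By (1) and (15), the integrands have majorants that converge in $L^1(d\eta)$. So the right side converges to $\widetilde F_I(\gamma)$, where $\widetilde F_I$ is the Fredholm minor formed from $K^W$.

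On $\{p>0\}$ this gives $L(u,v)=\widetilde F_I(uv)/\widetilde F_I(\emptyset)$. Lemma 4(iii), with $\theta=-1_I$, proves (d).

Finally, the conditional Janossy densities are $\widetilde F_I([\xi])$. They integrate to $1$, so $\widetilde F_I$ is not identically zero. Lemma 4(ii), applied to $K^W$, proves (e). ∎

## 6. The corollary and an example

**Proof of Corollary 3.** For part 1, use (9) with $B=W_n\cup I$ and $\xi=X_{W_n}$. There are no points of $\xi$ between $x,y\in I$, so $\sigma_{xy}(\xi)=1$. Now pass to the limit using (6).

For part 2, mark the observed particles by $1$ and the others by $0$. The marked process on $E\times\{0,1\}$ is Pfaffian, with the same kernel and with reference measure $\lambda(dx)\big(\pi(x)\delta_1+(1-\pi(x))\delta_0\big)$.

For the sets $E_n\times\{0,1\}$, the integrals in (R1) are unchanged. These sets suffice, because the integrals increase with $B$ by (3). Condition (R2) holds with $Q$ replaced by its independent marking. Apply Theorem 1(b) with $W=E\times\{1\}$. ∎

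**Example: (R2) can fail.** The following is a version of the Markov path processes of [Bo].

Let $E$ consist of the finite binary strings, with counting measure, and the infinite ones, with fair coin measure. Let $E_n$ consist of the infinite strings and the strings of length at most $n$. Let $X$ consist of one uniformly random infinite string and all its finite prefixes.

Write $x\prec y$ if $x$ is a proper prefix of $y$. Put $b(x)=2^{-|x|}$ for finite $x$ and $b(x)=1$ for infinite $x$, and set
$$k(x,y)=b(x)-1_{x\prec y}.$$
For a chain $x_1\prec\dots\prec x_l$, subtracting consecutive columns gives $\det[k(x_i,x_j)]=b(x_l)$. A set that is not a chain has two maximal elements. Their rows are proportional, so the determinant vanishes.

Thus $X$ is determinantal with kernel $k$, and hence Pfaffian with the bounded kernel $\begin{pmatrix}0&k(x,y)\\-k(y,x)&0\end{pmatrix}$.

Let $W$ be the set of finite strings. Then $X_W$ determines the remaining particle, so the conditional law has no correlation functions with respect to $\lambda$. The theorem of [BCQ] therefore does not extend verbatim to unbounded sets without a further hypothesis.

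## References

[Bo] A. Borodin, Loop-free Markov chains as determinantal point processes, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

[BR] A. Borodin, E. Rains, Eynard–Mehta theorem, Schur process, and their Pfaffian analogs, *J. Stat. Phys.* 121 (2005).

[BS] A. Borodin, A. Soshnikov, Janossy densities I. Determinantal ensembles, arXiv:math-ph/0212063.

[BCQ] A. Bufetov, F. D. Cunden, Y. Qiu, Conditional measures for Pfaffian point processes: conditioning on a bounded domain, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021), 856–871.

[BQS] A. Bufetov, Y. Qiu, A. Shamov, Kernels of conditional determinantal measures and the Lyons–Peres completeness conjecture, *J. Eur. Math. Soc.* 23 (2021), 1477–1519.

[CG] T. Claeys, G. Glesner, Determinantal point processes conditioned on randomly incomplete configurations, arXiv:2112.10642.

[DGKV] P. Deift, D. Gioev, T. Kriecherbauer, M. Vanlessen, Universality for orthogonal and symplectic Laguerre-type ensembles, arXiv:math-ph/0612007.

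[DHLM] D. Dereudre, A. Hardy, T. Leblé, M. Maïda, DLR equations and rigidity for the Sine-beta process, *Comm. Pure Appl. Math.* 74 (2021).

[GPTZ] B. Garrod, M. Poplavskyi, R. Tribe, O. Zaboronski, Examples of interacting particle systems on $\mathbb Z$ as Pfaffian point processes: annihilating and coalescing random walks, arXiv:1507.01843.

[Kn] D. Knuth, Overlapping Pfaffians, *Electron. J. Combin.* 3(2) (1996).

[Ko] S. Koshida, Pfaffian point processes from free fermion algebras: perfectness and conditional measures, *SIGMA* 17 (2021), 008.

[Ly] R. Lyons, Determinantal probability measures, *Publ. Math. IHÉS* 98 (2003).

[R] E. Rains, Correlation functions for symmetrized increasing subsequences, arXiv:math/0006097.

[S] A. Soshnikov, Janossy densities II. Pfaffian ensembles, arXiv:math-ph/0301003.

[TW] C. Tracy, H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, *J. Stat. Phys.* 92 (1998).
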